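# Collisional moments of arbitrary degree for inelastic Maxwell models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every collisional moment of the inelastic Maxwell model is obtained in closed form, for any degree, tensorial rank, dimensionality $d\geq2$, and coefficient of restitution. The formula also covers mixtures. Two properties conjectured by Garzó and Santos are then proved for all degrees: at fixed degree the eigenvalues increase with the anisotropy, and the shifted eigenvalues decrease with the inelasticity. The eigenvalues are also shown to be subadditive, with a single exception. These results settle the long-time behavior of the whole nonlinear moment hierarchy in the free cooling problem. A scaled moment tends to a finite limit independent of the initial state if and only if its own shifted eigenvalue is positive. Moreover, every anisotropic moment becomes negligible against the isotropic moment of the same degree, as conjectured by Santos and Garzó.

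## I. INTRODUCTION

Dilute granular gases are usually described by the Boltzmann equation for hard spheres with a constant coefficient of normal restitution $\alpha$ [1]. Inelastic Maxwell models (IMM) keep the same collision rule but take a collision rate independent of the relative velocity [2,3]. A moment of the collision operator is then a bilinear function of finitely many velocity moments. This simplification has led to exact results on the algebraic tail of the homogeneous cooling state (HCS) [4,5], the convergence to that state [6], and the transport coefficients [7,8].

The coefficients of those bilinear functions are only partly known. They are available to all degrees in one dimension [3] and for isotropic distributions [4,5]. For general states, Garzó and Santos [9] evaluated all the collisional moments up to the fourth degree. Santos and Garzó [10] later found the eigenvalues, but not the cross coefficients, for moments of any degree and rank $s\leq2$. Gupta's 29-moment theory [11] includes the vector moment of fifth degree. Mixtures [12] and rough particles [13] have been treated up to the fourth degree, and the three-dimensional inelastic operator has been expanded in a Cartesian Hermite basis for numerical purposes [14]. For elastic collisions the all-degree theory is classical [15,16] and has been revisited recently [17,18].

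Three conjectures came out of this work. Reference [9] anticipated that, for all degrees, the eigenvalues increase with the rank and the shifted eigenvalues decrease with the inelasticity. Reference [10] showed that some anisotropic scaled moments diverge in free cooling, and conjectured that any anisotropic moment is nevertheless negligible against the isotropic one of the same degree. A related question is whether a moment with a positive shifted eigenvalue can be made to diverge by its nonlinear coupling to other moments.

Here we evaluate all the collisional moments, prove the three conjectures, and answer that question in the negative. Section II presents the collisional moments and four inequalities among the eigenvalues. Section III applies them to free cooling, and Section IV discusses the results. The derivations of the formulas and inequalities are given in two Appendices.

## II. COLLISIONAL MOMENTS FOR IMM

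Let $f$ be the velocity distribution, $n$ the number density, $\mathbf V$ the peculiar velocity, and $\nu$ the collision frequency. The collisional moment of a function $h$ is

$$
\mathcal J[h]=\frac{\nu}{n}\int d\mathbf V_1\int d\mathbf V_2\,f(\mathbf V_1)f(\mathbf V_2)\,\big\langle h(\mathbf V_1'')-h(\mathbf V_1)\big\rangle,
\qquad
\mathbf V_1''=\mathbf V_1-\beta(\boldsymbol\sigma\cdot\mathbf g)\boldsymbol\sigma .
\tag{2.1}
$$

Here $\mathbf g=\mathbf V_1-\mathbf V_2$, and $\langle\cdots\rangle$ is the uniform average over the unit vector $\boldsymbol\sigma$. We assume $d\geq2$ and $0\leq\alpha\leq1$, and write

$$
\beta=\frac{1+\alpha}{2},\qquad \theta=\frac\beta2,\qquad D=\frac d2,\qquad (a)_j=a(a+1)\cdots(a+j-1).
$$

The Ikenberry polynomial $Y_{2r|s}(\mathbf V)$ is $V^{2r}$ times the traceless part of $V_{i_1}\cdots V_{i_s}$ [16]. It has degree $k=2r+s$ and rank $s$, and its Cartesian indices will be omitted. The corresponding moments are $M_{2r|s}=\int d\mathbf V\,Y_{2r|s}f$ and $J_{2r|s}=\mathcal J[Y_{2r|s}]$. The pairs with $r+s\leq1$ correspond to mass, momentum, and energy. All the others have $r+s\geq2$.

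Given symmetric traceless tensors $T'$ and $T''$ of ranks $s'$ and $s''$, we contract $c$ indices of one with $c$ indices of the other, average over permutations of the remaining indices, and take the traceless part. The result is denoted by $[T'T'']_s$, where $s=s'+s''-2c$.

### A. General formula

As shown in Appendix A,

$$
J_{2r|s}=-\nu M_{2r|s}+\frac{\nu}{n}\sum\Lambda^{rs}_{r's',r''s''}\,[M_{2r'|s'}M_{2r''|s''}]_s .
\tag{2.2}
$$

The sum runs over the non-negative integers satisfying

$$
s'+s''=s+2c,\qquad r'+r''=r-c,\qquad 0\leq c\leq\min(s',s'').
$$

With $k''=2r''+s''$, the coefficients are

$$
\begin{aligned}
\Lambda^{rs}_{r's',r''s''}={}&\frac{2^c\,r!\,s!\,(s+D)_r}{r'!\,r''!\,(s'-c)!\,(s''-c)!\,(s'+D)_{r'}\,(s''+D)_{r''}}\\
&\times\sum_{j=0}^{c}\sum_{i=0}^{r'}\sum_{l=j}^{s'}\binom{r'}{i}\binom{s'-j}{l-j}
\frac{(-1)^{i+l}\,(k''+2i+l)!\;\theta^{k''+i+l}(1-\theta)^i}{j!\,(c-j)!\,(r''+i+j)!\,(s+D)_{c-j}\,(D)_{r''+s''+i+l}} .
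\end{aligned}
\tag{2.3}
$$

The derivation does not require the colliding particles to have the same distribution or zero mean velocity, and it holds for any $\beta$. It therefore gives the collisional moments of species 1 due to species 2 in a mixture. One sets $\beta=m_2(1+\alpha_{12})/(m_1+m_2)$, $\nu=\nu_{12}$, and $n=n_2$. The moment $M_{2r''|s''}$ then belongs to species 2 and the other moments to species 1, all measured in a common frame. From now on we consider a single species.

### B. Eigenvalues

For $k\geq1$, the terms of Eq. (2.2) containing $M_{0|0}=n$ combine with the loss term to give $-\nu_{2r|s}M_{2r|s}$. The eigenvalue is

$$
\nu_{2r|s}=\nu\,(1-G_{rs}-S_{rs}),
\tag{2.4}
$$

$$
G_{rs}=\sum_{j=0}^r\binom rj\binom{r+s+D-1}{j}\big\langle b^{2j}(1-b)^{k-2j}\big\rangle,
\qquad
S_{rs}=\frac{k!\,\theta^k}{r!\,(D)_{r+s}} .
\tag{2.5}
$$

Here $b=\theta\xi$ and $\xi=\sigma_x^2+\sigma_y^2$, so that

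$$
b_m\equiv\langle b^m\rangle=\frac{m!\,\theta^m}{(D)_m}.
\tag{2.6}
$$

Unlike Eq. (2.3), the sum in Eq. (2.5) has only positive terms.

We also need the inelastic analog of the Wang Chang–Uhlenbeck integral representation [16,19],

$$
G_{rs}=\langle A^rB^s\rangle,\qquad S_{rs}=\langle\tilde A^r\tilde B^s\rangle,
\tag{2.7}
$$

where

$$
A=1-\beta(2-\beta)\sigma_x^2,\qquad \tilde A=\beta^2\sigma_x^2,\qquad
\tilde B=1-B=\beta\sigma_x(\sigma_x+\mathrm i\sigma_y).
$$

These quantities satisfy

$$
|B|^2\leq A,\qquad|\tilde B|^2\leq\tilde A,\qquad A+\tilde A=1-2\beta(1-\beta)\sigma_x^2\leq1 .
\tag{2.8}
$$

For $s=0,1,2$, Eq. (2.7) yields the hypergeometric expressions of Ref. [10].

### C. Fourth and fifth degree collisional moments

The five cross coefficients of Ref. [9] are recovered from Eq. (2.3) as

$$
\lambda_1=\nu\Lambda^{20}_{10,10},\qquad \lambda_2=-\nu\Lambda^{20}_{02,02},\qquad \lambda_3=\nu\big(\Lambda^{12}_{10,02}+\Lambda^{12}_{02,10}\big),
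$$

$$
\lambda_4=-\nu\Lambda^{12}_{02,02},\qquad \lambda_5=\tfrac13\nu\Lambda^{04}_{02,02}.
$$

For example, $\Lambda^{20}_{02,02}=8\theta^2(1-6\theta+6\theta^2)/(D)_2$. In terms of $\nu_0=2\nu/(d+2)$, this gives $\lambda_2=(1+\alpha)^2(1+6\alpha-3\alpha^2)\nu_0/8d$.

To display the complete fifth degree set, write $J_{2r|s}=-\nu_{2r|s}M_{2r|s}+(\nu/n)K_{2r|s}$. Then

$$
\begin{aligned}
K_{4|1}={}&\frac{D+2}{D}\big\{2(D+1)b_2-4(D+2)b_3+(D+2)(D+3)b_4\big\}M_{2|0}M_{2|1}\\
&+\frac{2(D+2)}{D+1}\big\{2b_2-8b_3-(D-2)(D+3)b_4\big\}[M_{0|2}M_{2|1}]_1\\
&+2\big\{2b_2-4(D+3)b_3+(D+3)(D+4)b_4\big\}[M_{0|2}M_{0|3}]_1,\\[4pt]
K_{2|3}={}&\frac{D+3}{D}\big\{(D+1)b_2-(3D+5)b_3+(3D+4)b_4\big\}M_{2|0}M_{0|3}\\
&+\frac{3(D+3)}{D+1}\big\{b_2+(D-3)b_3-(D-2)b_4\big\}[M_{0|2}M_{2|1}]_3\\
&+6\big\{b_2-(D+5)b_3+(D+4)b_4\big\}[M_{0|2}M_{0|3}]_3,\\[4pt]
K_{0|5}={}&10\,(b_2-2b_3+b_4)\,[M_{0|2}M_{0|3}]_5 .
\end{aligned}
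\tag{2.9}
$$

### D. Inequalities among the eigenvalues

The cooling rate is $\nu_{2|0}=2\beta(1-\beta)\nu/d$. We define the shifted eigenvalues by

$$
\omega_{2r|s}=\frac1\nu\Big(\nu_{2r|s}-\frac k2\nu_{2|0}\Big)=1-G_{rs}-S_{rs}-\frac kd\,\beta(1-\beta).
\tag{2.10}
$$

They differ from those of Ref. [9] by the constant factor $\nu_0/\nu$. The lowest ones are all positive [9]:

$$
\omega_{0|2}=\frac{2\beta^2}{d+2},\qquad
\frac{\omega_{2|1}}{\omega_{0|2}}=1-\frac1d,\qquad
\frac{\omega_{0|3}}{\omega_{0|2}}=\frac32,\qquad
\frac{\omega_{4|0}}{\omega_{0|2}}=1-\frac1d-\frac{3(1-\alpha)^2}{4d}.
\tag{2.11}
$$

The following four properties are proved in Appendix B.

**(a) Ordering with the rank.** For $r\geq1$,

$$
\nu_{2r-2|s+2}>\nu_{2r|s},\qquad\text{or equivalently}\qquad\omega_{2r-2|s+2}>\omega_{2r|s}.
\tag{2.12}
$$

**(b) Monotonicity in $\alpha$.** For $r+s\geq2$,

$$
\frac{\partial\omega_{2r|s}}{\partial\alpha}>0,\qquad \omega_{2r|s}\big|_{\alpha=1}>0 .
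\tag{2.13}
$$

**(c) Dependence on the degree.** For $k=2r+s\geq4$,

$$
\frac{\omega_{2r+2|s}}{k+2}\leq\frac{\omega_{2r|s}}{k},
\tag{2.14}
$$

with strict inequality if $\alpha<1$.

**(d) Subadditivity.** Let $r'+s'\geq2$ and $r''+s''\geq2$. Unless $(r',s')=(r'',s'')=(1,1)$,

$$
\omega_{2(r'+r'')|s'+s''}<\omega_{2r'|s'}+\omega_{2r''|s''}.
\tag{2.15}
$$

Properties (a) and (b) are the two conjectures of Ref. [9]. Property (d) is well known for isotropic moments and elastic collisions [19]. Its exception, the product of two heat fluxes, cannot be removed: for $d=2$ and $\alpha=1$ one has $\omega_{4|2}=17/32$ and $2\omega_{2|1}=1/2$.

## III. RELAXATION TO THE HOMOGENEOUS COOLING STATE

Consider a homogeneous, freely cooling gas with positive initial temperature and finite initial moments up to degree $k$. These moments remain finite, since the collision rate is velocity independent and $V_1''\leq V_1+V_2$. We use the time $\tau=\int_0^t\nu\,dt'$ and the scaled moments $M^*_{2r|s}=M_{2r|s}/(nv_0^k)$, where $v_0=\sqrt{2T/m}$. Then $M^*_{0|1}=0$, $M^*_{2|0}=D$, and

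$$
\partial_\tau M^*_{2r|s}=-\omega_{2r|s}M^*_{2r|s}+F_{2r|s},\qquad
F_{2r|s}={\sum}^\dagger\Lambda^{rs}_{r's',r''s''}[M^*_{2r'|s'}M^*_{2r''|s''}]_s .
\tag{3.1}
$$

The dagger restricts the sum to factors of degree at least two.

### A. Long-time behavior of the scaled moments

For $r+s\geq2$, define

$$
\Omega_{2r|s}=\min\{\omega_{2j|s}:\ 0\leq j\leq r,\ j+s\geq2\}.
\tag{3.2}
$$

There are three possibilities.

1. If $\omega_{2r|s}>0$, then $\Omega_{2r|s}>0$ and, for some integer $N$,
$$M^*_{2r|s}(\tau)=\mu_{2r|s}+O\big(\tau^Ne^{-\Omega_{2r|s}\tau}\big).$$
The limit $\mu_{2r|s}$ is independent of the initial state and vanishes for $s\geq1$.

2. If $\omega_{2r|s}<0$, or if $\omega_{2r|s}=0$ and $s\geq1$, then
$$\lim_{\tau\to\infty}e^{\omega_{2r|s}\tau}M^*_{2r|s}(\tau)=M^*_{2r|s}(0)+R_{2r|s},$$
where $R_{2r|s}$ depends only on the initial scaled moments of degree at most $k-2$.

3. If $s=0$ and $\omega_{2r|0}=0$, then $M^*_{2r|0}$ grows linearly in $\tau$.

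To prove this, suppose first that $\omega_{2j|s}\leq0$ with $j+s\geq2$. Equations (2.11) and (2.13) force $2j+s\geq4$ and $\alpha<1$. Property (c) then gives

$$
\omega_{2j|s}\leq0\quad\Longrightarrow\quad\omega_{2j|s}>\omega_{2j+2|s}>\omega_{2j+4|s}>\cdots .
\tag{3.3}
$$

Hence $\omega_{2r|s}>0$ implies $\Omega_{2r|s}>0$. If instead $\omega_{2r|s}\leq0$, the minimum in Eq. (3.2) is attained only at $j=r$.

Call a term proportional to $\tau^Ne^{-x\tau}$ a mode of rate $x$. We show by induction on the degree that $M^*_{2r|s}$ is a finite sum of modes with $x\geq\Omega_{2r|s}$, plus a constant if $s=0$. The moment $M_{2|0}^*$ is just a constant, and $F_{2r|s}=0$ for $k\leq3$. For higher degrees, $F_{2r|s}$ contains three kinds of products.

*Two constants.* This occurs only for $s=0$ and gives a constant.

*A constant and a mode.* The constant is a scalar, so the mode belongs to $M^*_{2r'|s}$ with $r'<r$. Its rate is at least $\Omega_{2r'|s}\geq\Omega_{2r|s}$. By Eq. (3.3), the last inequality is strict when $\omega_{2r|s}\leq0$.

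*Two modes.* The rate is at least $\omega_{2j'|s'}+\omega_{2j''|s''}$, where $j'\leq r'$ and $j''\leq r''$ attain the minima (3.2) for the two factors. Properties (d) and (a) give

$$
\omega_{2j'|s'}+\omega_{2j''|s''}>\omega_{2(j'+j'')|s+2c}\geq\omega_{2(j'+j''+c)|s}\geq\Omega_{2r|s}.
\tag{3.4}
$$

The last step uses $j'+j''+c\leq r$ and $j'+j''+c+s\geq j'+s'\geq2$. In the exceptional case of (d), one has $s\in\{0,2\}$ and $r\geq2$. Equation (2.11) then gives $2\omega_{2|1}\geq\omega_{0|2}>\omega_{4|0}>0$, so the rate is positive and again at least $\Omega_{2r|s}$.

Integrating Eq. (3.1) preserves these rates and adds only modes of rate $\omega_{2r|s}$. This completes the induction. Case 1 follows, the isotropic limits being fixed recursively by $\mu_{2|0}=D$ and

$$
\omega_{2r|0}\,\mu_{2r|0}=\sum_{r'=1}^{r-1}\Lambda^{r0}_{r'0,(r-r')0}\,\mu_{2r'|0}\,\mu_{2r-2r'|0}.
\tag{3.5}
$$

In case 2, all the rates in $F_{2r|s}$ strictly exceed $\omega_{2r|s}$. Therefore $R_{2r|s}=\int_0^\infty e^{\omega_{2r|s}\tau}F_{2r|s}\,d\tau$ converges.

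In case 3, the lower isotropic moments have positive limits, and $F_{2r|0}$ tends to the right-hand side of Eq. (3.5). That quantity is positive because, by Eq. (A5), $\Lambda^{r0}_{r'0,r''0}$ is a positive multiple of $\langle A^{r'}\tilde A^{r''}\rangle$. This ends the proof.

The tensor $M^*_{2r|s}(0)$ can be varied without changing the lower moments, for instance by a small compactly supported perturbation of a Maxwellian. For given lower moments, the limit in case 2 vanishes for only one value of that tensor. Thus *a scaled moment with $r+s\geq2$ has a finite limit independent of the initial state if and only if $\omega_{2r|s}>0$*. The same argument shows that the rate $\Omega_{2r|s}$ is generically present in the moment $M^*_{2j|s}$ that attains the minimum (3.2).

By (b), each $\omega_{2r|s}$ has at most one zero $\alpha_{2r|s}\in[0,1)$, and the moment generically diverges below it. Whenever these thresholds exist, (a) and (c) order them as

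$$
\alpha_{2r-2|s+2}<\alpha_{2r|s}<\alpha_{2r+2|s}.
\tag{3.6}
$$

Since $G_{rs}+S_{rs}>0$, Eq. (2.10) also gives $\omega_{2r|s}<0$ for $k\geq4d/(1-\alpha^2)$, whatever the rank. For any $\alpha<1$, therefore, only finitely many moments relax for all initial states.

### B. Anisotropic versus isotropic moments

Let $M_{k|0}=\int d\mathbf V\,V^kf$, with $k$ even or odd. The conjecture of Ref. [10] is

$$
\lim_{\tau\to\infty}\frac{M^*_{2r|s}(\tau)}{M^*_{2r+s|0}(\tau)}=0\qquad(s\geq1).
\tag{3.7}
$$

If $\omega_{2r|s}>0$, this follows from case 1 and $M^*_{k|0}\geq D^{k/2}$. Otherwise $k\geq4$, and we need a lower bound on the denominator that holds for anisotropic states.

Independent real random variables $U_1,U_2$ with zero mean satisfy the known inequality [20]

$$
\mathbb E|U_1+U_2|^k\geq\mathbb E|U_1|^k+\mathbb E|U_2|^k\qquad(k\geq3).
$$

Indeed, $|u|^{k-2}$ is convex, so Jensen's inequality shows that $\psi(u)=\mathbb E|u+U_2|^k-|u|^k$ has $\psi''\geq0$. Hence $\mathbb E\psi(U_1)\geq\psi(0)$.

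Apply this at fixed $\boldsymbol\sigma$ to the projections of $\mathbf V_1-\beta(\boldsymbol\sigma\cdot\mathbf V_1)\boldsymbol\sigma$ and $\beta(\boldsymbol\sigma\cdot\mathbf V_2)\boldsymbol\sigma$ on a given direction. The two vectors add up to $\mathbf V_1''$. Averaging over the direction and over $\boldsymbol\sigma$ gives

$$
\partial_\tau M^*_{k|0}\geq-\omega_{k|0}M^*_{k|0},\qquad
\omega_{k|0}\equiv1-\langle A^{k/2}+\tilde A^{k/2}\rangle-\frac kd\beta(1-\beta).
\tag{3.8}
$$

Equations (2.7) and (2.8) imply $\omega_{k|0}<\omega_{2r|s}$. The inequality is strict because $B^s$ is not real on a set of positive measure. By case 2, the ratio in Eq. (3.7) is then $O(e^{-(\omega_{2r|s}-\omega_{k|0})\tau})$, which proves the conjecture.

### C. The two-dimensional case

For $d=2$ one has $b=\theta$, and

$$
\omega_{2r|s}=1-\sum_{j=0}^r\binom rj\binom{r+s}{j}\theta^{2j}(1-\theta)^{k-2j}-\binom kr\theta^k-\frac k8(1-\alpha^2).
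\tag{3.9}
$$

As an example, take $\alpha=0$. Then

$$
\omega_{4|1}=-\frac5{128},\quad\omega_{2|3}=\frac7{256},\quad\omega_{2|4}=-\frac{29}{1024},\quad\omega_{0|6}=\frac{147}{2048},\quad\omega_{0|7}=-\frac{35}{4096},
$$

and all the shifted eigenvalues with $k\geq8$ are negative. Together with (a) and Eq. (2.11), these values classify the entire hierarchy. The moments that relax for every initial state are those of degree at most four, together with $M^*_{2|3}$, $M^*_{0|5}$, and $M^*_{0|6}$. All the others generically diverge.

## IV. DISCUSSION

Equations (2.2) and (2.3) give the full moment hierarchy of IMM, for a single gas or a mixture. No further collision integrals are needed to write a moment theory of any order. The eigenvalue patterns observed at low degree in Ref. [9] hold at all degrees. In free cooling, the nonlinear couplings can slow the relaxation of a moment from the rate $\omega_{2r|s}$ to $\Omega_{2r|s}$, but they never make it diverge when $\omega_{2r|s}>0$.

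The inequalities (a)–(d) have been proved for a single species and for the uniform distribution of $\boldsymbol\sigma$ that defines the model. We do not claim them for other angular kernels. In mixtures the eigenvalues are replaced by matrices, which Eq. (2.3) provides but whose spectra we have not analyzed. Another natural application is uniform shear flow, where moments of equal degree and different rank are coupled.

## APPENDIX A: EXPLICIT EVALUATION OF THE COLLISIONAL MOMENTS

Exponentials below are formal power series in an auxiliary vector $\mathbf y$, so that each order involves only finitely many moments. For a homogeneous harmonic polynomial $H_s$ of degree $s$,

$$
\nabla^2(y^{2j}H_s)=4j(j+s+D-1)\,y^{2j-2}H_s .
\tag{A1}
$$

### 1. Eigenvalues

The projection of $\boldsymbol\sigma$ on a plane containing $\mathbf y$ and $\mathbf g$ has squared length distributed as $\xi$ and an independent, uniform polar angle $\varphi$. With a suitable origin for $\varphi$,

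$$
\beta(\boldsymbol\sigma\cdot\mathbf y)(\boldsymbol\sigma\cdot\mathbf g)=b\,(\mathbf y\cdot\mathbf g+yg\cos2\varphi).
$$

Set $\mathbf W=(1-b)\mathbf V_1+b\mathbf V_2$. The average over $\varphi$ gives

$$
\big\langle e^{\mathbf y\cdot\mathbf V_1''}\big\rangle=\sum_{j\geq0}\frac1{(j!)^2}\Big\langle\Big(\frac{b^2g^2y^2}{4}\Big)^je^{\mathbf y\cdot\mathbf W}\Big\rangle .
$$

On $e^{\mathbf y\cdot\mathbf W}$, multiplication by $y^2$ is the Laplacian in $\mathbf W$. Comparing coefficients in $\mathbf y$, any polynomial $h$ therefore satisfies

$$
\langle h(\mathbf V_1'')\rangle=\sum_j\frac{1}{(j!)^2}\big\langle(b^2g^2/4)^j(\nabla^{2j}h)(\mathbf W)\big\rangle .
$$

With Eq. (A1), this becomes

$$
\langle Y_{2r|s}(\mathbf V_1'')\rangle=\sum_{j=0}^r\binom rj\binom{r+s+D-1}{j}\big\langle b^{2j}g^{2j}\,Y_{2r-2j|s}(\mathbf W)\big\rangle .
\tag{A2}
$$

The terms that contribute to the eigenvalue are obtained by setting $\mathbf V_2=0$ or $\mathbf V_1=0$:

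$$
\big\langle Y_{2r|s}(\mathbf V-\beta(\boldsymbol\sigma\cdot\mathbf V)\boldsymbol\sigma)\big\rangle=G_{rs}Y_{2r|s}(\mathbf V),\qquad
\big\langle Y_{2r|s}(\beta(\boldsymbol\sigma\cdot\mathbf V)\boldsymbol\sigma)\big\rangle=S_{rs}Y_{2r|s}(\mathbf V).
\tag{A3}
$$

Here $G_{rs}$ is the sum in Eq. (2.5), and Vandermonde's identity gives $S_{rs}=\binom{k+D-1}{r}b_k$. This proves Eqs. (2.4) and (2.5). Equation (2.7) follows by applying Eq. (A3) to $V^{2r}(V_x+\mathrm iV_y)^s$ at $\mathbf V=\hat{\mathbf x}$.

### 2. Cross coefficients

Let $P$ be a homogeneous polynomial of degree $s+2j$. By Eq. (A1), the term $y^{2j}H_s$ in its harmonic decomposition has

$$
H_s=\frac{\text{harmonic part of }\nabla^{2j}P}{4^j\,j!\,(s+D)_j}.
\tag{A4}
$$

Applying this rule to the powers of $\mathbf y\cdot\mathbf V$ gives

$$
\Psi(\mathbf y)\equiv\int d\mathbf V\,e^{\mathbf y\cdot\mathbf V}f=\sum_{r,s}w_{rs}\,y^{2r}M_{2r|s}(\mathbf y),\qquad
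w_{rs}=\frac1{4^r\,r!\,s!\,(s+D)_r},
$$

where $M_{2r|s}(\mathbf y)$ is the full contraction of the tensor with $\mathbf y$.

Let $\mathbf q=\beta(\boldsymbol\sigma\cdot\mathbf y)\boldsymbol\sigma$, so that $\mathbf y\cdot\mathbf V_1''=(\mathbf y-\mathbf q)\cdot\mathbf V_1+\mathbf q\cdot\mathbf V_2$. The analogous series for $J_{2r|s}+\nu M_{2r|s}$ is then $(\nu/n)\langle\Psi(\mathbf y-\mathbf q)\Psi(\mathbf q)\rangle$. This is the inelastic form of Bobylev's identity [2,19].

Symmetric traceless tensors are spanned by the tensor powers of complex null vectors. By bilinearity, it suffices to replace $M_{2r'|s'}(\mathbf y)$ and $M_{2r''|s''}(\mathbf y)$ by $(\mathbf e'\cdot\mathbf y)^{s'}$ and $(\mathbf e''\cdot\mathbf y)^{s''}$, with $\mathbf e'\cdot\mathbf e'=\mathbf e''\cdot\mathbf e''=0$. Their contribution to $\langle\Psi\Psi\rangle$ is $w_{r's'}w_{r''s''}Q$, where

$$
Q=\big\langle|\mathbf y-\mathbf q|^{2r'}\,[\mathbf e'\cdot(\mathbf y-\mathbf q)]^{s'}\,q^{2r''}(\mathbf e''\cdot\mathbf q)^{s''}\big\rangle .
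\tag{A5}
$$

Using $|\mathbf y-\mathbf q|^2=y^2-\beta(2-\beta)(\boldsymbol\sigma\cdot\mathbf y)^2$ and writing $u=k''+2i+l$,

$$
\begin{aligned}
Q=\sum_{i,l}&\binom{r'}i\binom{s'}l(-1)^{i+l}\beta^{k''+i+l}(2-\beta)^i\,y^{2(r'-i)}(\mathbf e'\cdot\mathbf y)^{s'-l}\\
&\times\big\langle(\boldsymbol\sigma\cdot\mathbf y)^u(\boldsymbol\sigma\cdot\mathbf e')^l(\boldsymbol\sigma\cdot\mathbf e'')^{s''}\big\rangle .
\end{aligned}
$$

The average of a product of $2N$ linear forms in $\boldsymbol\sigma$ is the sum over all pairings, divided by $2^N(D)_N$. Here $N=r''+s''+i+l$. The pairs $\mathbf e'\mathbf e'$ and $\mathbf e''\mathbf e''$ vanish. A surviving pairing with $j$ pairs $\mathbf e'\mathbf e''$ has $r''+i+j$ pairs $\mathbf y\mathbf y$, and the number of such pairings is

$$
\frac{l!\,s''!\,u!}{j!\,(l-j)!\,(s''-j)!\,2^{r''+i+j}\,(r''+i+j)!}.
$$

Define $P_j=(\mathbf e'\cdot\mathbf e'')^j(\mathbf e'\cdot\mathbf y)^{s'-j}(\mathbf e''\cdot\mathbf y)^{s''-j}$. Then $Q=\sum_jQ_j\,y^{2(r'+r''+j)}P_j$, with

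$$
Q_j=\frac{s'!\,s''!}{2^j\,j!\,(s''-j)!}\sum_{i=0}^{r'}\sum_{l=j}^{s'}\binom{r'}i
\frac{(-1)^{i+l}\,u!\;\theta^{k''+i+l}(1-\theta)^i}{(s'-l)!\,(l-j)!\,(r''+i+j)!\,(D)_{r''+s''+i+l}}.
\tag{A6}
$$

The harmonic part of $P_c$ represents $[M_{2r'|s'}M_{2r''|s''}]_s$, and $\nabla^2P_j=2(s'-j)(s''-j)P_{j+1}$. Extracting the rank-$s$ component with Eq. (A4) therefore gives

$$
\Lambda^{rs}_{r's',r''s''}=\frac{w_{r's'}w_{r''s''}}{w_{rs}}\sum_{j=0}^c
\frac{(s'-j)!\,(s''-j)!\;Q_j}{(s'-c)!\,(s''-c)!\,2^{c-j}\,(c-j)!\,(s+D)_{c-j}} .
$$

Substituting Eq. (A6) yields Eq. (2.3).

## APPENDIX B: PROOF OF THE INEQUALITIES

### 1. Ordering with the rank

The averages in Eq. (2.5) are positive and depend only on $k$ and $j$. Their coefficients are

$$
\frac1{(j!)^2}\prod_{i=0}^{j-1}(r-i)(r+s+D-1-i).
$$

Under $(r,s)\to(r-1,s+2)$, each factor $(r-i)(r+s+D-1-i)$ decreases by $s+D$ and remains non-negative. Hence $G_{rs}$ decreases. At the same time, $S_{rs}$ is multiplied by $r/(r+s+D)<1$. This proves (a).

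### 2. Monotonicity in $\alpha$

On homogeneous polynomials of degree $k$ we use the Fischer, or Fock, scalar product $(h_1,h_2)=h_1(\nabla)h_2$. Its role for elastic Maxwell molecules is discussed in Ref. [18]. It is rotationally invariant, and distinct monomials are orthogonal.

Let $h$ be a normalized nonzero component of $Y_{2r|s}$. For each $\boldsymbol\sigma$, write $h=\sum_{j=0}^kh_j$, where $h_j$ has degree $j$ in $\boldsymbol\sigma\cdot\mathbf V$ and degree $k-j$ in the perpendicular components. This decomposition is orthogonal. The two substitutions in Eq. (A3) turn $h$ into $\sum_j(1-\beta)^jh_j$ and $\beta^kh_k$. Taking scalar products with $h$,

$$
G_{rs}=\sum_{j=0}^kp_j(1-\beta)^j,\qquad S_{rs}=p_k\beta^k,\qquad p_j=\langle(h_j,h_j)\rangle\geq0 .
$$

The weights $p_j$ do not depend on $\beta$ and add up to one. Differentiating Eq. (2.7) at $\beta=0$ gives $\sum_jjp_j=k/d$. Since $2\beta-1=\alpha$, Eq. (2.10) yields

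$$
\frac{\partial\omega_{2r|s}}{\partial\beta}=\sum_{j=1}^{k-1}jp_j\big[(1-\beta)^{j-1}+\alpha\big]+kp_k\big[\alpha+(1-\beta)^{k-1}-\beta^{k-1}\big].
\tag{B1}
$$

The last bracket is non-negative because

$$
\beta^{k-1}-(1-\beta)^{k-1}=\alpha\sum_{i=0}^{k-2}\beta^i(1-\beta)^{k-2-i}\leq\alpha .
$$

The other brackets are positive. It remains to check that $\sum_{j=1}^{k-1}p_j$, which equals $\omega_{2r|s}$ at $\alpha=1$, is positive. For $k\geq3$, Eqs. (2.7) and (2.8) bound it from below by $\langle1-(1-\sigma_x^2)^{k/2}-|\sigma_x|^k\rangle>0$. For $k=2$, Eq. (2.11) applies. This proves (b).

### 3. Dependence on the degree

Let $m=k/2$ and $\phi_m(x)=x^m(m+1-mx)$. From Eqs. (2.7) and (2.8),

$$
\begin{aligned}
(k+2)\omega_{2r|s}-k\omega_{2r+2|s}&=2-\big\langle A^rB^s(k+2-kA)+\tilde A^r\tilde B^s(k+2-k\tilde A)\big\rangle\\
&\geq2\big\langle1-\phi_m(A)-\phi_m(\tilde A)\big\rangle .
\end{aligned}
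$$

On $(0,1]$, the bound $\ln x\leq x-1$ gives $\partial_m\phi_m\leq0$. Thus $\phi_m\leq\phi_2$ for $m\geq2$. The function $\phi_2(x)=3x^2-2x^3$ is strictly increasing on $[0,1]$ and satisfies $\phi_2(x)+\phi_2(1-x)=1$. Since $A+\tilde A\leq1$, with strict inequality almost everywhere when $\alpha<1$, property (c) follows.

### 4. Subadditivity

The idea is to write $G_{rs}+S_{rs}$ as an expectation over independent random vectors, one for each factor in Eq. (2.7).

Set $\sigma_x+\mathrm i\sigma_y=\sqrt\xi\,e^{\mathrm i\varphi}$, $v=(1-e^{2\mathrm i\varphi})/2$, and $p=\beta\xi$. Then

$$
A=1-\xi+\xi|1-\beta+\beta v|^2,\qquad B=1-p+pv,\qquad \tilde A=\beta p|1-v|^2,\qquad\tilde B=p(1-v).
$$

The $\varphi$ averages of $v^i\bar v^j$ and $(1-v)^i(1-\bar v)^j$ both equal

$$
\kappa(i,j)=2^{-i-j}\binom{i+j}{i}.
$$

At fixed $\xi$, $A$ and $B$ are probability generating functions in $(v,\bar v)$ of the following random vectors:

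- For $B$, the vector is $(1,0)$ with probability $p$, and $(0,0)$ otherwise.
- For $A$, it is $(1,1)$ with probability $\beta p$, $(1,0)$ or $(0,1)$ with probability $(1-\beta)p$ each, and $(0,0)$ otherwise.

Call a vector *empty* if it is $(0,0)$, and *full* if it takes the first value listed. Each vector is full with probability at most $p$ and nonempty with probability at least $p$.

Associate with $(r,s)$ a group of $r$ vectors of type $A$ and $s$ of type $B$, independent at fixed $\xi$. The group is full or empty if all its members are, and *mixed* otherwise. Let $\mathbf m$ be its sum and $\chi$ the indicator that it is full. Equation (2.7) becomes

$$
G_{rs}+S_{rs}=\mathbb E[\kappa(\mathbf m)(1+\chi)].
$$

Take two groups, for $(r',s')$ and $(r'',s'')$, independent at the same $\xi$. Each has at least two members. The shifts in Eq. (2.10) are additive, so the right-hand side of Eq. (2.15) minus its left-hand side is $\mathbb E\Delta$, where

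$$
\Delta=1-x'(1+\chi')-x''(1+\chi'')+z(1+\chi'\chi''),
\tag{B2}
$$

with $x'=\kappa(\mathbf m')$, $x''=\kappa(\mathbf m'')$, and $z=\kappa(\mathbf m'+\mathbf m'')$.

Vandermonde's identity gives $z\geq x'x''$. Apart from $\kappa(0,0)=1$, the only values of $\kappa$ above $1/4$ are, up to interchange of the arguments,

$$
\kappa(i,i-1)=\kappa(i,i)=\tfrac12,\ \tfrac38,\ \tfrac5{16},\ \tfrac{35}{128}\qquad(i=1,2,3,4).
\tag{B3}
$$

This is read off Pascal's triangle for $i+j\leq8$. The maximum of $\kappa$ at fixed $i+j$ does not increase with $i+j$ and equals $63/256$ at $i+j=9$. A full group has $\mathbf m=(r+s,r)$ with $r+s\geq2$, and hence $\kappa\leq3/8$. We now bound $\Delta$ in each case.

*One group empty.* Then $\Delta=0$, unless the other group is full, in which case $\Delta\geq-3/8$.

*Both groups mixed.* Then $\Delta\geq(1-x')(1-x'')\geq1/4$.

*One group full and one mixed.* Let the first be full, so that

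$$
\Delta=1-2x'-x''+z\geq(1-x')(1-x'')-x'.
$$

This is non-negative if $x'\leq1/3$ or $x''\leq3/8$. In the remaining case $x'=3/8$ and $x''=1/2$. The sum $\mathbf m'+\mathbf m''$ is then one of $(3,1)$, $(2,2)$, $(3,2)$, $(2,3)$, $(3,3)$, so $\Delta=z-1/4\geq0$.

*Both groups full.* Here $\Delta=1-2x'-2x''+2z$, and we may assume $x'\geq x''$. We show that $\Delta>0$ outside the stated exception.

(i) If $x''\leq1/4$ and $x'\leq5/16$, then $\Delta\geq2(1-x')(1-x'')-1\geq1/32$.

(ii) If $x''\leq1/4$ and $x'=3/8$, it suffices to show $z>x''/2$. Write $\mathbf m''=(i,j)$, with $i\geq j$ and $N=i+j\geq2$. For $\mathbf m'=(2,1)$,

$$
\frac z{x''}=\frac{(N+1)(N+2)(N+3)}{8(i+1)(i+2)(j+1)} .
$$

If $j=0$, this is $(N+3)/8>1/2$. If $j\geq1$, the bounds $i+1\leq N$ and $4(i+2)(j+1)\leq(N+3)^2$ show that it is at least $(N+1)(N+2)/[2N(N+3)]>1/2$. Replacing $\mathbf m'$ by $(2,2)$ multiplies $z$ by $(N+4)/(2j+4)\geq1$.

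(iii) If $x''>1/4$, both sums appear in Eq. (B3) with first components between 2 and 4. Let $I$ be the sum of those components. Then $z\geq\kappa(I,I-2)$, and we need $z>x'+x''-1/2$.

- For $6\leq I\leq8$, $z\geq3003/16384>19/128\geq x'+x''-1/2$.
- For $I=5$, $z\geq7/32>3/16=x'+x''-1/2$.
- For $I=4$, $z=35/128>1/4=x'+x''-1/2$, unless $\mathbf m'=\mathbf m''=(2,1)$. That is the excluded case.

The only negative contributions thus come from one full and one empty group. They do not occur for $p=1$. For $0<p<1$, a group is mixed whenever exactly one member is not full, and also whenever exactly one member is nonempty. Since each group has at least two members,

$$
P_{\rm mixed}\geq2\,\frac{1-p}{p}\,P_{\rm full},\qquad P_{\rm mixed}\geq2\,\frac{p}{1-p}\,P_{\rm empty}.
$$

Consequently $P'_{\rm full}P''_{\rm empty}$ and $P'_{\rm empty}P''_{\rm full}$ are each at most $\frac14P'_{\rm mixed}P''_{\rm mixed}$. Let $\Delta_{\rm full}>0$ be the value of $\Delta$ for two full groups. For every $\xi>0$,

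$$
\mathbb E[\Delta\,|\,\xi]\geq\Big(\frac14-\frac3{16}\Big)P'_{\rm mixed}P''_{\rm mixed}+\Delta_{\rm full}\,P'_{\rm full}P''_{\rm full}>0 .
$$

Averaging over $\xi$ proves (d).
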